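\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{mainlem}{Main Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{subgraphlem}{Subgraph Lemma}
\newtheorem*{treelem}{Tree Lemma}

\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\diff}{diff}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Beyond Degree Choosability via Induced Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hladk\'y, Kr\'al', and Schauz strengthened Brooks' theorem by showing that every
connected graph, other than a Gallai tree, has an Alon--Tarsi orientation with no
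vertex of indegree 0. Cranston and Rabern determined when such an orientation can
also give indegree at least 2 to a prescribed vertex $x$.

We give a short, self-contained proof of their theorem. It rests on one observation.
If $G-x$ is a Gallai tree, then a maximal induced tree of $G-x$ that meets $N(x)$
yields an orientation of $G$ in which $x$ has outdegree 1 and no other vertex has
indegree 0. This orientation is Alon--Tarsi unless $x$ has equally many neighbors in
the two parts of the tree. The theorem of Hladk\'y, Kr\'al', and Schauz follows along
the way.
\end{abstract}

\section{Introduction}

By Brooks' theorem, complete graphs and odd cycles are the only connected graphs whose
chromatic number exceeds their maximum degree. In the list version of this theorem, the
exceptions are the \emph{Gallai trees}: the connected graphs all of whose blocks are
complete graphs or odd cycles. Call $G$ \emph{$f$-choosable} if it can be properly
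colored from any lists of sizes $f(v)$, and \emph{degree-choosable} if this holds for
$f=d_G$. The list version is due to Borodin~\cite{Borodin} and to Erd\H{o}s, Rubin, and
Taylor~\cite{ERT}.

\begin{thmA}
Every connected graph other than a Gallai tree is degree-choosable.
\end{thmA}

A spanning subgraph of a digraph $D$ is \emph{Eulerian} if indegree and outdegree agree
at all of its vertices. Write $\diff(D)$ for the number of these subgraphs with an even
number of edges, minus the number with an odd number of edges. We call $D$
\emph{Alon--Tarsi}, or AT, when $\diff(D)\ne0$. A graph is \emph{$f$-AT} if some AT
orientation of it satisfies $d^+(v)<f(v)$ for all $v$, and \emph{degree-AT} if this
holds for $f=d_G$. Alon and Tarsi~\cite{AT} linked these notions to coloring.

\begin{thmB}
Every $f$-AT graph is $f$-choosable.
\end{thmB}

Hladk\'y, Kr\'al', and Schauz~\cite{HKS} proved that the graphs in Theorem~A are in fact
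degree-AT. Cranston and Rabern~\cite{CR} then asked what happens when one vertex $x$
loses a color. In their notation, $h_x$ is the function that is 1 at $x$ and 0
elsewhere, and the pair $(G,h_x)$ is \emph{AT} (resp.\ \emph{choosable}) if $G$ is
$(d_G-h_x)$-AT (resp.\ $(d_G-h_x)$-choosable). So $(G,h_x)$ is AT exactly when some AT
orientation has $d^-(x)\ge2$ and $d^-(v)\ge1$ for all $v$. We regard $(K_1,h_x)$ as not
choosable.

Two new kinds of exceptions arise; see Figure~\ref{fig:D}. A \emph{$T$-graph} consists
of a triangle $z_1z_2z_3$, a fourth vertex $x$, and three paths $P_i$ from $x$ to $z_i$,
any two of which share only $x$. The \emph{Moser spindle} consists of two disjoint
triangles, one edge $r_1r_2$ between them, and a vertex $x$ adjacent to the four
vertices other than $r_1$ and $r_2$. Let $\D$ be the set of pairs $(G,h_x)$ where $G$ is
either the Moser spindle or a $T$-graph whose paths $P_1,P_2,P_3$ have lengths of the
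same parity. The heart of~\cite{CR} is the following.

\begin{mainlem}[Cranston and Rabern]
For a vertex $x$ of a 2-connected graph $G$, the pair $(G,h_x)$ is AT precisely in the
following two cases:
\begin{enumerate}
\item[(1)] $d(x)=2$ and $G-x$ is not a Gallai tree;
\item[(2)] $d(x)\ge3$, the graph $G$ is not complete, and $(G,h_x)\notin\D$.
\end{enumerate}
\end{mainlem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95]
\begin{scope}
\draw (-1.3,0)--(1.3,0)--(0,.8)--cycle;
\draw (0,2.6)--(-1.3,0) (0,2.6)--(1.3,0) (0,2.6)--(0,.8);
\foreach \a/\b in {-1.3/0,1.3/0,0/.8,0/1.4,0/2,0/2.6} \fill (\a,\b) circle (2.5pt);
\node[above] at (0,2.65) {$x$};
\end{scope}
\begin{scope}[xshift=4.2cm]
\draw (-1.3,0)--(1.3,0)--(0,.8)--cycle;
\draw (0,2.6)--(-1.3,0) (0,2.6)--(1.3,0) (0,2.6)--(0,.8);
\foreach \a/\b in {-1.3/0,1.3/0,0/.8,0/1.7,-.65/1.3,.65/1.3,0/2.6}
  \fill (\a,\b) circle (2.5pt);
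\node[above] at (0,2.65) {$x$};
\end{scope}
\begin{scope}[xshift=8.8cm]
\draw (-.6,0)--(-1.7,1.1)--(-.6,1.1)--cycle;
\draw (.6,0)--(1.7,1.1)--(.6,1.1)--cycle;
\draw (-.6,0)--(.6,0);
\foreach \a in {-1.7,-.6,.6,1.7}
  {\draw (0,2.6)--(\a,1.1); \fill (\a,1.1) circle (2.5pt);}
\foreach \a/\b in {-.6/0,.6/0,0/2.6} \fill (\a,\b) circle (2.5pt);
\node[above] at (0,2.65) {$x$};
\node[below] at (-.6,0) {$r_1$};
\node[below] at (.6,0) {$r_2$};
\end{scope}
\end{tikzpicture}
\caption{Members of $\D$: a $T$-graph with three odd paths, a $T$-graph with three even
paths, and the Moser spindle.}
\label{fig:D}
\end{figure}

In this paper we give a simpler proof of the Main Lemma and of its extension to all
connected graphs, Theorem~\ref{thm:connected}. The only result that we quote for this
purpose is Theorem~B.

The proof in~\cite{CR} uses a lemma on subdividing edges, a separate characterization of
degree-AT graphs, and AT orientations for four families of graphs. It then finds a
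smallest induced $T$-graph and analyzes the ways that other vertices can attach to it.
We replace these tools by one statement, the Tree Lemma of Section~\ref{sec:tree}, which
turns the problem into a question about induced trees. This lets us treat $G-x$ one
block at a time, and the characterization of degree-AT graphs becomes a corollary.

The Tree Lemma grows out of a lemma of Kierstead and Rabern~\cite[Lemma~3.1]{KR}, a
special case of which appears as~\cite[Lemma~3.1]{CR}. From there we take the idea of
orienting $G-x$ acyclically and directing just one edge out of $x$. For Gallai trees,
that special case is the Tree Lemma for a tree with one edge. The routine facts in
Section~\ref{sec:prelims}, the list assignments, and the passage from blocks to
connected graphs all come from~\cite{CR,HKS,KR}; we include their proofs.

We end the introduction with the lists from~\cite{CR} that rule out the pairs in $\D$.

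\begin{prop}\label{prop:D}
No pair in $\D$ is choosable.
\end{prop}
\begin{proof}
In a $T$-graph, give the list $\{1,2,3\}$ to $z_1,z_2,z_3$ and the list $\{1,2\}$ to all
other vertices. Colors must alternate along each path $P_i-z_i$. As the lengths have the
same parity, these three paths end in the same color, so only two colors remain for the
triangle. In the Moser spindle, give every vertex the list $\{1,2,3\}$. Then the
adjacent vertices $r_1$ and $r_2$ must both receive the color of $x$.
\end{proof}

\section{Subgraphs and cuts}\label{sec:prelims}

All graphs are finite and simple. We often use that the edges of an Eulerian subgraph
can be partitioned into directed cycles.

\begin{subgraphlem}
Let $F$ be a nonempty induced subgraph of a connected graph $G$. If $F$ is degree-AT,
then so is $G$. If $x\in V(F)$ and $(F,h_x)$ is AT, then so is $(G,h_x)$. Finally, if
$G-x$ is degree-AT and $d(x)\ge2$, then $(G,h_x)$ is AT.
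\end{subgraphlem}
\begin{proof}
Start with the given orientation and add the missing vertices one at a time, each
adjacent to a vertex already present. Direct all new edges into the new vertex. This
creates no directed cycle, so it does not change $\diff$. Each new vertex gets indegree
at least 1, and in the last statement $x$ gets indegree $d(x)$.
\end{proof}

\begin{lem}\label{lem:glue}
If $G$ is the union of two degree-AT graphs that share only the vertex $x$, then
$(G,h_x)$ is AT.
\end{lem}
\begin{proof}
Take the union $D$ of the two given orientations $D_1$ and $D_2$; it has $d^-(x)\ge2$.
Each directed cycle lies in $D_1$ or in $D_2$, so
$\diff(D)=\diff(D_1)\diff(D_2)\ne0$.
\end{proof}

\begin{lem}\label{lem:lists}
Let $G$ be connected and let $x\in V(G)$. Each condition below implies that $(G,h_x)$ is
not choosable.
\begin{enumerate}
\item[(a)] $G$ is a Gallai tree.
\item[(b)] $d(x)=2$ and $G-x$ is a Gallai tree.
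\item[(c)] $x$ lies in a connected union $C$ of blocks of $G$ such that $(C,h_x)$ is not
choosable, and all other blocks of $G$ are complete graphs or odd cycles.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that a graph has no coloring from its lists, and attach at one vertex $v$ a new
block $B$ that is complete or an odd cycle. Add the same $\Delta(B)$ new colors to the
list of every vertex of $B$, where new vertices start with empty lists. Since
$\chi(B)>\Delta(B)$, any coloring must use an old color on $v$. So there is still no
coloring, and each list has grown by as much as the degree of its vertex.

Repeating this step proves (c). Starting instead from one vertex with an empty list, we
see that no Gallai tree is degree-choosable, which gives (a). For (b), take such lists
for $G-x$, give $x$ a single new color, and add that color to the lists of its two
neighbors.
\end{proof}

\section{Gallai trees and a Tree Lemma}\label{sec:tree}

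A 2-connected induced subgraph of a Gallai tree lies within a block, so it is complete
or an odd cycle. In particular, every connected induced subgraph of a Gallai tree is
again a Gallai tree.

An induced tree $T$ of a graph is \emph{maximal} if it lies in no larger induced tree.
Equivalently, no vertex outside $T$ has exactly one neighbor in $T$. For example, an edge
of a complete graph is a maximal induced tree, and so is the path obtained from a cycle
by deleting a vertex. The \emph{parts} of a tree are the two classes of its bipartition.

\begin{treelem}
Suppose that $G-x$ is a Gallai tree, and let $T$ be a maximal induced tree of $G-x$,
with parts $X$ and $Y$. If $|N(x)\cap X|\ne|N(x)\cap Y|$, then $G$ has an AT orientation
with $d^-(x)=d(x)-1$ and $d^-(v)\ge1$ for all $v\ne x$.
\end{treelem}
\begin{proof}
Let $H=G-x$. We first show that each vertex $v$ of $H$ outside $T$ has equally many
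neighbors in $X$ and in $Y$. If $v$ has a neighbor in $T$, then by maximality it has at
least two. The path in $T$ between any two of them, together with $v$, induces a
2-connected graph, which is complete or an odd cycle. Since the path is induced, in both
cases its length is odd. So no two neighbors of $v$ lie in the same part, and $v$ has
exactly one neighbor in each.

By symmetry, assume that $x$ has a neighbor $s\in X$. Order $V(H)$ so that $s$ comes
first, the rest of $T$ comes next, and every vertex after $s$ has an earlier neighbor.
Form $D$ by directing the edges of $H$ forward, the edge $xs$ toward $s$, and all other
edges toward $x$. The indegrees are as required.

Let $w(v)$ be the number of directed paths in $H$ from $s$ to $v$ of even length, minus
the number of odd length. So $w(s)=1$, and for $v\ne s$,
\[
w(v)=-\sum_{u}w(u),
\]
where $u$ ranges over the earlier neighbors of $v$ in $H$. Each vertex of $T-s$ has
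exactly one earlier neighbor, so $w=1$ on $X$ and $w=-1$ on $Y$. For $v$ outside $T$,
the terms with $u\in V(T)$ cancel, by the first paragraph. Hence, by induction along the
order, $w=0$ outside $T$.

Every directed cycle of $D$ uses the edge $xs$. So the Eulerian subgraphs that have edges
are the single directed cycles. Each consists of a directed path in $H$ from $s$ to
another neighbor of $x$, plus two edges at $x$. The edgeless subgraph contributes
$1=w(s)$. Therefore
\[
\diff(D)=\sum_{v\in N(x)}w(v)=|N(x)\cap X|-|N(x)\cap Y|\ne0.\qedhere
\]
\end{proof}

For example, the \emph{diamond} $K_4-e$ is degree-AT. To see this, let $x$ have degree
2, and let $T$ be an edge of the triangle opposite $x$ with just one end in $N(x)$.

\section{When one vertex loses a color}\label{sec:main}

We now prove the Main Lemma, and then pass to connected graphs. The work lies in the
next lemma. Its proof shows that, unless $G$ is complete, the blocks of $G-x$ are edges
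and triangles. One triangle gives a $T$-graph, and two give the Moser spindle.

\begin{lem}\label{lem:core}
Let $G$ be 2-connected and not complete. If $d(x)\ge3$, the graph $G-x$ is a Gallai
tree, and $(G,h_x)$ is not AT, then $(G,h_x)\in\D$.
\end{lem}
\begin{proof}
Let $H=G-x$, and call the neighbors of $x$ \emph{marked}. Throughout, blocks are blocks
of $H$. Since $G$ is 2-connected, for each $v\in V(H)$ every component of $H-v$ has a
marked vertex. We also have the following.
\begin{itemize}
\item[$(*)$] \emph{If $F$ is a connected induced subgraph of $H$ with at least three
marked vertices, then each maximal induced tree of $F$ has equally many marked vertices
in its two parts.}
\end{itemize}
Otherwise $(G[V(F)\cup\{x\}],h_x)$ is AT by the Tree Lemma, and then $(G,h_x)$ is AT by
the Subgraph Lemma.

\begin{claim}\label{cl:three}
Every induced tree of $H$ has at most two marked vertices. Every induced path of $H$
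joining two marked vertices has odd length.
\end{claim}
An induced tree with more marked vertices has a subtree $F$ with exactly three,
contradicting $(*)$. For the second statement, extend the path to a maximal induced tree
of $H$. The ends of the path are its only marked vertices, so by $(*)$ they lie in
different parts.

\begin{claim}\label{cl:cut}
Each vertex of $H$ lies in at most two blocks, and each marked vertex lies in only one.
\end{claim}
If $v$ lies in $k$ blocks, then $H-v$ has $k$ components. For each component, take a
shortest path from $v$ to its set of marked vertices. These paths form an induced tree
with $k$ marked vertices other than $v$. Now apply Claim~\ref{cl:three}.

\medskip
Fix a block $B$. Each component of $H-E(B)$ contains exactly one vertex $z$ of $B$; call
it the \emph{branch} of $B$ at $z$. We say that $z$ is \emph{live} if its branch has a
marked vertex (possibly $z$). In that case, a \emph{leg} at $z$ is a shortest path in the
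branch from $z$ to the set of marked vertices. So a leg is induced and has exactly one
marked vertex. Note that $B$ has at least two live vertices: some $z$ is live, and the
component of $H-z$ containing $B-z$ also has a marked vertex.

\begin{claim}\label{cl:branch}
Let $Q$ be a maximal induced tree of $B$ containing a live vertex $z$. If the branches at
the vertices of $B-V(Q)$ contain at least two marked vertices in total, then $Q-z$ has a
marked vertex.
\end{claim}
Let $F$ be the union of $B$, these branches, and a leg $P$ at $z$. Then $F$ is a
connected induced subgraph of $H$ with at least three marked vertices. The induced tree
$Q\cup P$ is maximal in $F$, since its other neighbors in $F$ lie in $B-V(Q)$ and each
has at least two neighbors in $Q$. By $(*)$, this tree has a marked vertex besides the
one in $P$.

\begin{claim}\label{cl:blocks}
Every block $B$ with at least three vertices is a triangle whose vertices are all live.
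\end{claim}
Suppose that only two vertices of $B$ are live. Name them $z$ and $z'$ so that the branch
at $z'$ has at least two marked vertices. If $B$ is complete, let $Q$ be an edge of
$B-z'$ containing $z$; otherwise $B$ is a cycle, and we let $Q=B-z'$. By
Claim~\ref{cl:branch}, there is a third live vertex in $Q-z$, a contradiction.

So $B$ has three live vertices $z_1,z_2,z_3$. Suppose that it has another vertex $y$. If
$B$ is a cycle, then $B-y$ and legs at $z_1,z_2,z_3$ form an induced tree that violates
Claim~\ref{cl:three}. So $B$ is complete, and Claim~\ref{cl:branch}, with $Q=z_1y$ and
$z=z_1$, shows that $y$ is marked. Now $B$ has four live vertices, so any vertex of $B$
can play the role of $y$. Thus all of $B$ is marked, and $H=B$ by Claim~\ref{cl:cut}. But
then $G$ is complete. This proves the claim.

\medskip
By Claim~\ref{cl:three}, the graph $H$ is not a tree, so some block is a triangle.

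Suppose first that exactly one block is a triangle. All other blocks are edges. By
Claim~\ref{cl:cut}, each branch of the triangle is a path starting at the triangle
(possibly of length 0), and only its last vertex can be marked. By
Claim~\ref{cl:blocks}, that vertex is marked. So $G$ is a $T$-graph. Any two branches,
with the edge between them, form an induced path, whose length is odd by
Claim~\ref{cl:three}. Hence the three branches have lengths of the same parity, and
$(G,h_x)\in\D$.

Suppose instead that at least two blocks are triangles, and let $B_1$ and $B_2$ be any
two of them. Let $r_i$ be the vertex of $B_i$ whose branch contains $B_{3-i}$. This
branch contains two of the three branches of $B_{3-i}$, so it has at least two marked
vertices. Apply Claim~\ref{cl:branch} to $Q=B_i-r_i$, with each choice of $z$. We find
that both vertices of $B_i-r_i$ are marked. By Claim~\ref{cl:cut}, they lie in no other
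block, and the cutvertex $r_i$ is unmarked. In particular, $V(B_i)\cup\{x\}$ induces a
diamond.

A shortest path in $H$ from $B_1-r_1$ to $B_2-r_2$ has length $\dist_H(r_1,r_2)+2$. This
is odd by Claim~\ref{cl:three}, so $r_1\ne r_2$. Thus any two triangles of $H$ are
disjoint. If $r_1$ and $r_2$ are nonadjacent, then $V(B_1)\cup V(B_2)\cup\{x\}$ induces
two diamonds sharing only $x$, so $(G,h_x)$ is AT by Lemma~\ref{lem:glue} and the
Subgraph Lemma. Hence $r_1r_2$ is an edge. A triangle of $H$ containing it would meet
$B_1$, so this edge is a block. By Claim~\ref{cl:cut}, no further block meets
$B_1\cup B_2$. So $G$ is the Moser spindle, and $(G,h_x)\in\D$.
\end{proof}

To handle the case when $G-x$ is not a Gallai tree, we need the theorem of Hladk\'y,
Kr\'al', and Schauz. As in~\cite{KSW} and~\cite{CR}, we consider a smallest
counterexample; Lemma~\ref{lem:core} then does the rest.

\begin{cor}\label{cor:HKS}
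Every connected graph other than a Gallai tree is degree-AT.
\end{cor}
\begin{proof}
Let $G$ be a counterexample with fewest vertices. By the Subgraph Lemma, all of its
proper connected induced subgraphs are Gallai trees. Some block of $G$ is neither
complete nor an odd cycle, so $G$ equals that block. Thus $G$ is 2-connected, and $G-v$
is a Gallai tree for every $v$. A cyclically oriented even cycle has $\diff=2$, so $G$ is
not a cycle, and some vertex $x$ has degree at least 3.

By Lemma~\ref{lem:core}, we have $(G,h_v)\in\D$ for \emph{every} vertex $v$ of degree at
least 3. The Moser spindle has an induced diamond, so taking $v=x$ shows that $G$ is a
$T$-graph. Since $G\ne K_4$, we may assume that $P_3$ has length at least 2. Then $G-z_1$
has no triangle, so $(G,h_{z_1})\notin\D$, although $d(z_1)=3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
Suppose that (1) or (2) holds. If $G-x$ is not a Gallai tree, then $(G,h_x)$ is AT by
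Corollary~\ref{cor:HKS} and the Subgraph Lemma. Otherwise (2) holds, and $(G,h_x)$ is AT
by Lemma~\ref{lem:core}. If neither (1) nor (2) holds, then $(G,h_x)$ is not choosable,
by Lemma~\ref{lem:lists}(a,b) or Proposition~\ref{prop:D}. So it is not AT, by Theorem~B.
\end{proof}

Now we drop the assumption of 2-connectedness. An \emph{$x$-lobe} of a connected graph
$G$ is a subgraph induced by $x$ and one component of $G-x$. Within an $x$-lobe, $x$ is
not a cutvertex, so it lies in a unique block.

\begin{thm}[Cranston and Rabern]\label{thm:connected}
Let $x$ be a vertex of a connected graph $G$. The pair $(G,h_x)$ fails to be AT if and
only if either $G$ is a Gallai tree, or $G$ has an $x$-lobe $A$ such that all other
$x$-lobes are Gallai trees and one of the following holds:
\begin{enumerate}
\item[(i)] $d_A(x)=1$;
\item[(ii)] $d_A(x)=2$ and $A-x$ is a Gallai tree;
\item[(iii)] the block $B$ of $A$ containing $x$ has $(B,h_x)\in\D$, and all other blocks
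of $A$ are complete graphs or odd cycles.
\end{enumerate}
\end{thm}

In~\cite{CR} the same pairs are listed in five cases. Their Case~(1) is the Gallai trees.
When $x$ is not a cutvertex, $A=G$ and (i)--(iii) are their Cases~(2)--(4). When $x$ is a
cutvertex, (i)--(iii) are their Case~(5), and their Case~(3) is an instance of~(i).

\begin{proof}
We first show that no listed pair is choosable; by Theorem~B, none is then AT. Gallai
trees are covered by Lemma~\ref{lem:lists}(a). In (i), the pair $(A,h_x)$ is not
choosable because $x$ has an empty list. In (ii), it is not choosable by
Lemma~\ref{lem:lists}(b). In (iii), the pair $(B,h_x)$ is not choosable by
Proposition~\ref{prop:D}. Now apply Lemma~\ref{lem:lists}(c) with $C=A$ or $C=B$.

Conversely, suppose that $(G,h_x)$ is not AT and $G$ is not a Gallai tree. Then some
$x$-lobe $A$ is not a Gallai tree. It is the only one, by Corollary~\ref{cor:HKS},
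Lemma~\ref{lem:glue}, and the Subgraph Lemma. We may assume that $d_A(x)\ge2$, since
otherwise (i) holds. By the Subgraph Lemma, $(A,h_x)$ is not AT and $A-x$ is not
degree-AT. So $A-x$ is a Gallai tree, by Corollary~\ref{cor:HKS}. If $d_A(x)=2$, then
(ii) holds.

So let $d_A(x)\ge3$. The block $B$ of $A$ containing $x$ is 2-connected, and
$d_B(x)\ge3$. All other blocks of $A$ are blocks of $A-x$, so they are complete graphs or
odd cycles. As $A$ is not a Gallai tree, $B$ is not complete. By the Subgraph Lemma,
$(B,h_x)$ is not AT. The Main Lemma now gives $(B,h_x)\in\D$, so (iii) holds.
\end{proof}

\section{Choosability and paintability}\label{sec:paint}

Cranston and Rabern also showed that the exceptions are the same for list coloring and
for its online version. This needs no further work.

In the online version, each vertex $v$ starts with $f(v)$ tokens. In each round, one
player takes a token from every vertex in a nonempty set of uncolored vertices, and the
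other player colors an independent subset of that set. The graph is \emph{$f$-paintable}
if the second player can ensure that, at the start and after each round, every uncolored
vertex has a token. The pair $(G,h_x)$ is \emph{paintable} if $G$ is
$(d_G-h_x)$-paintable. Schauz proved that $f$-AT graphs are
$f$-paintable~\cite{Schauz10}, and that $f$-paintable graphs are
$f$-choosable~\cite{Schauz09}.

\begin{thm}[Cranston and Rabern]
For a vertex $x$ of a connected graph $G$, the following are equivalent: $(G,h_x)$ is AT;
$(G,h_x)$ is paintable; $(G,h_x)$ is choosable.
\end{thm}
\begin{proof}
By the results of Schauz, each property implies the next. A pair that is not AT is listed
in Theorem~\ref{thm:connected}, and we showed in that proof that no listed pair is
choosable.
\end{proof}

\end{document}
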